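# A canonical, flat and multiplicative Dolbeault resolution on every complex space

Claude

*Autonomous unpublished manuscript*

**Abstract.** On an arbitrary complex space, not necessarily reduced or pure-dimensional, we construct a canonical fine resolution of the structure sheaf by a commutative differential graded algebra of $(0,*)$-forms. Its terms are flat and vanish above the dimension. The forms are smooth wherever the reduced space is smooth, and their singularities are almost semi-meromorphic. A variant is functorial for all holomorphic maps. On a pure-dimensional space the resolution embeds in the currents of Andersson and Lärkäng, which strengthens their Dolbeault–Grothendieck lemma.

## 1. Results

Let $X$ be a complex space (Hausdorff and second countable) and let $Z=X_{\rm red}$. The Dolbeault complex $\mathcal E_X^{0,\bullet}$ of smooth forms is in general not exact.

### Previous results

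Andersson and Samuelsson [AS] constructed a fine resolution of $\mathcal O_X$ by currents when $X$ is reduced and pure-dimensional. Andersson and Lärkäng [AL, Theorem 1.1] extended this to non-reduced $X$ of pure dimension, a hypothesis that excludes embedded components. They resolve $\mathcal O_X$ by $\mathcal E_X^{0,\bullet}$-submodules of a sheaf of currents $\mathcal W_X^{0,\bullet}$. These coincide with the smooth forms where $Z$ is smooth **and** $X$ is Cohen–Macaulay. Holomorphic $p$-forms modulo torsion are treated in [SK, ALLS], again in pure dimension. All these sheaves are defined by iterating Koppelman operators, and the theorems provide neither an algebra structure, nor flatness, nor pullbacks.

For arbitrary $X$, Baran [Ba] constructed soft resolutions of all $\mathcal O_X$-modules, with flat terms in the case of $\mathcal O_X$. They are Čech-type complexes that depend on an atlas of embeddings, are canonical in the derived category, and have pullbacks for maps compatible with the atlases. For reduced $X$ he also gives a variant that is classical on the regular locus.

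### New results

A *pair* $(X,T)$ consists of a complex space and a closed analytic set $T$ with $\operatorname{Sing}Z\subset T\subset Z$. The set $T$ is where singularities are allowed.

**Theorem 1.** *To every pair $(X,T)$ there is canonically attached a sheaf $(\mathcal A^\bullet_{X,T},\bar\partial)$ of graded-commutative differential graded $\mathcal O_X$-algebras with the following properties.*

**(a)** *Each $\mathcal A^q_{X,T}$ is fine and $\mathcal O_X$-flat, and its stalk at $x$ vanishes for $q>\dim_xX$. For every $\mathcal O_X$-module $\mathcal F$, the sequence*
$$0\to\mathcal F\to\mathcal F\otimes\mathcal A^0_{X,T}\xrightarrow{\bar\partial}\mathcal F\otimes\mathcal A^1_{X,T}\xrightarrow{\bar\partial}\cdots$$
*is exact.*

**(b)** *If $X$ is locally defined by an ideal $J$ in a manifold $M$, then $\mathcal A_{X,T}$ is an algebra over $\mathcal E_M^{0,\bullet}$. Outside $T$ it equals $\mathcal E_M^{0,\bullet}/(J,\bar I_Z,d\bar I_Z)$. Every germ is represented by an almost semi-meromorphic form on $M$ that is smooth outside $T$.*

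**(c)** *Every holomorphic map $f:X'\to X$ with $f^{-1}(T)\subset T'$ induces a homomorphism of differential graded algebras $f^*:f^{-1}\mathcal A_{X,T}\to\mathcal A_{X',T'}$. It extends the pullback of smooth forms, and $(fg)^*=g^*f^*$.*

**(d)** *Let $\mathcal F$ be coherent and torsion-free, meaning that the associated primes of each $\mathcal F_x$ are minimal primes of $\mathcal O_{X,x}$. Then a section of $\mathcal F\otimes\mathcal A_{X,T}$ that vanishes on a dense open set is zero.*

Taking $T=Z$ gives a resolution that is functorial for all holomorphic maps. At the other extreme, put $\mathcal A_X=\mathcal A_{X,\operatorname{Sing}Z}$.

**Theorem 2.** *If $X$ has pure dimension, there are natural inclusions*
$$\mathcal E_X^{0,\bullet}\subset\mathcal A_X^\bullet\subset\mathcal W_X^{0,\bullet}\cap\operatorname{Dom}\bar\partial_X,$$
*where the outer sheaves are those of [AL]. The inclusions respect $\bar\partial$ and multiplication by smooth forms. The first is an equality on all of $\operatorname{Reg}Z$.*

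Thus $\mathcal A_X$ has every property asserted in [AL, Theorem 1.1]. In addition, it is closed under products, is flat, and has explicit singularities. It needs no Cohen–Macaulay condition for smoothness, and it exists without any purity assumption. The first three gains already apply to reduced spaces. Section 6 also realizes $\mathcal F\otimes\mathcal A_X$ by currents for every torsion-free coherent $\mathcal F$, including the sheaves of $p$-forms of [ALLS]. In contrast to [Ba], our complex is canonical as a complex, and it is a commutative algebra of length $\dim X$.

**Corollary 3.** *Let $X$ be Stein and pure-dimensional, and let $\varphi\in\mathcal E^{0,q}(X)$ be $\bar\partial$-closed, with $q\ge1$. Then $\varphi=\bar\partial u$, where $u$ is smooth on $\operatorname{Reg}Z$ and is locally represented by almost semi-meromorphic forms. Moreover, the pullback of $\varphi$ under any holomorphic map from a manifold has a smooth $\bar\partial$-primitive.*

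**The set $T$ cannot be dispensed with.** On $X=\{z_1z_2=0\}$ we have $z_2\bar z_1=0$ and $\operatorname{ann}(z_2)=(z_1)$. So any flat $\mathcal O_X$-module containing the smooth functions contains an element $u$ with $z_1u=\bar z_1$. On the $z_1$-axis, $u$ must be $\bar z_1/z_1$. Flatness therefore forces discontinuous sections, and their pullbacks to manifolds need not be smooth.

We do not claim that our sheaves coincide with those of [AS, AL], and we give no integral formulas.

### Method

We enlarge the ambient smooth forms to a flat resolution of $\mathcal O_M$ in which $\bar h$ and $d\bar h$ lie in the ideal generated by $J$ whenever $h$ vanishes on $Z$. The quotient by $J$ then turns out to be intrinsic.

The construction is modelled on the rule that $\bar h$ and $d\bar h$ annihilate pseudomeromorphic currents supported in $\{h=0\}$; see [AW]. Forms that are null along a divisor go back to King [Ki]. The quotient $\mathcal E/\mathfrak n_Y$ below is Yu's Dolbeault algebra of a formal neighbourhood [Yu]. The use of flatness to resolve coherent sheaves goes back to Malgrange.

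## 2. Preliminaries

On a manifold $M$ we write $\mathcal E=\mathcal E_M^{0,\bullet}$. Germs are tacitly represented on sufficiently small neighbourhoods.

Sheaves of $\mathcal E^0$-modules are acyclic on open sets. Hence sections and direct images preserve the exactness of bounded complexes of such sheaves, even when the differentials are not $\mathcal E^0$-linear.

### 2.1. Null forms

We use two theorems of Malgrange [Ma, Ch. VI].

- Germs of smooth functions are flat over germs of real-analytic functions.
- A smooth function lies in the ideal generated by finitely many real-analytic functions if and only if its Taylor series at every point lies in the corresponding formal ideal.

For a complex submanifold $Y$, let $\mathfrak n_Y\subset\mathcal E$ be the ideal generated by $\bar h$ and $d\bar h$ for $h\in I_Y$. Its elements are called *null along $Y$*. It is stable under $\bar\partial$. If $g$ is holomorphic and $g(Y')\subset Y$, then $g^*\mathfrak n_Y\subset\mathfrak n_{Y'}$.

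In coordinates $(z,w)$ with $Y=\{w=0\}$, define an algebra homomorphism
$$\tau:\mathcal E\to\mathcal E_Y[[w]],\qquad \tau\gamma=\sum_\alpha\frac{w^\alpha}{\alpha!}\,(\partial_w^\alpha\gamma)|_Y.$$
Here derivatives act on coefficients and $|_Y$ denotes pullback. By Malgrange's criterion, $\ker\tau=\mathfrak n_Y$. In particular, nullity can be checked on a dense subset of $Y$.

Let $D$ be a normal crossing divisor, locally given by $s=t_1\cdots t_a=0$. Let $L_D$ be the sheaf of forms that are locally of the form $s^{-k}\gamma$, with $\gamma$ smooth and null along each $\{t_i=0\}$. It is an $\mathcal E$-module, stable under $\bar\partial$. Moreover,
$$g^*L_D\subset L_{g^{-1}D},\qquad L_D\wedge L_{D'}\subset L_{D\cup D'},\tag{1}$$
whenever the sets on the right are normal crossing divisors.

### 2.2. Resolutions

Let $V\ne M$ be an analytic germ at $x$. A *resolution over $V$* is a finite composite $\pi:\tilde U\to U$ of blow-ups with smooth centres over $V$, such that $D=\pi^{-1}V$ is a normal crossing divisor. Here $U$ is a neighbourhood of $x$. We use two standard facts.

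**(R1)** Let $I$ be a coherent ideal with zero set $V$. Let $W\supset V$ be analytic, with $\Sigma=W\setminus V$ smooth and pure-dimensional. Then there is a resolution over $V$ that makes $I$ invertible and is *adapted to $\Sigma$*. This means that the closure $\tilde\Sigma$ of $\pi^{-1}\Sigma$ is smooth, and near each of its points there are coordinates $(t,u,w)$ with $D=\{t_1\cdots t_a=0\}$ and $\tilde\Sigma=\{w=0\}$. This is principalization and embedded resolution [Hi, BM].

**(R2)** After shrinking $U$, a resolution over $V$ is the blow-up of a single coherent ideal with zero set contained in $V$. (Inductively, relative ampleness shows that the ideal of each centre, times a power of the preceding exceptional ideal, is generated by functions on $U$.) Consequently, every map that makes this ideal invertible factors through the resolution.

### 2.3. Normal flatness

For a closed polydisc $\Pi$, the ring $\mathcal O(\Pi)$ is Noetherian [Fr], and the stalks at points of $\Pi$ are flat over it.

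A coherent ideal $I$ is called *normally flat along* a submanifold $\Sigma$ if all the sheaves
$$G_k=(I+I_\Sigma^k)/(I+I_\Sigma^{k+1}),\qquad k\ge0,$$
are locally free over $\mathcal O_\Sigma$.

For an irreducible germ $C$ at $x$, this holds along $C$ outside a proper analytic subgerm. To see this, take a small $\Pi$ centred at $x$ and put $\mathfrak p=\ker(\mathcal O(\Pi)\to\mathcal O_{C,x})$. Then apply generic freeness to the finitely generated $\mathcal O(\Pi)/\mathfrak p$-algebra $\operatorname{gr}_{\mathfrak p}(\mathcal O(\Pi)/I(\Pi))$.

## 3. An algebra of singular forms on a manifold

Let $I$ be a coherent ideal on $U\subset M$ with zero set $V$. An *$I$-chart* is a holomorphic map $g$ from a manifold to $U$ such that the pulled-back ideal is invertible and $g^{-1}V$ is a normal crossing divisor, possibly empty. A smooth form $\varphi$ on $U\setminus V$ is *$I$-null* if $g^*\varphi\in L_{g^{-1}V}$ for every $I$-chart $g$.

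For an analytic germ $V$ at $x$, let $N_V$ be the set of germs at $x$ that are $I$-null for some $I$ with zero set $V$. Thus $N_\emptyset=\mathcal E_x$ and $N_M=0$. For example, $\bar t/t^k$ and $d\bar t/t^k$ belong to $N_{\{t=0\}}$. We identify forms that agree on a dense open set, so that elements of different $N_V$ can be added.

**Lemma 4.**

1. *$N_V$ is a $\bar\partial$-stable $\mathcal E_x$-module, and $N_V\wedge N_W\subset N_{V\cup W}$.*
2. *A holomorphic germ $g$ induces $g^*:N_V\to N_{g^{-1}V}$. This map is zero if $g$ maps into $V$.*
3. *For $V\neq M$, the module $N_V$ is the directed union of the $(\pi_*L_D)_x$ over all resolutions over $V$. It suffices to use those adapted to a given $\Sigma$.*
4. *If the zero set of an ideal $J$ is contained in $V$, then $N_V=JN_V$.*
5. *$N_V\subset N_{V\cap W}+N_{V\cup W}$ for all $V,W$.*

*Proof.* (1) An $II'$-chart is both an $I$-chart and an $I'$-chart, because the factors of an invertible monomial ideal are invertible and monomial. Use the product ideal for sums and for products, and apply formula (1) of §2.1.

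(2) The composite of $g$ with a chart for the pulled-back ideal is an $I$-chart.

(3) By (R1), each element of $N_V$ lies in some $(\pi_*L_D)_x$ with $\pi$ adapted. Conversely, if $\pi$ is the blow-up of $I'$ as in (R2), then every $I'I_V$-chart factors through $\pi$. So all elements of $(\pi_*L_D)_x$ are $I'I_V$-null. Products of these ideals give directedness.

(4) Assume $V\ne M$. Let $f=(f_1,\dots,f_l)$ generate $J$ and put $\sigma_j=\bar f_j/|f|^2$. On an $IJ$-chart, $\sigma_j$ is locally a smooth function divided by a holomorphic monomial. So if $\varphi$ is $I$-null, then $\sigma_j\varphi$ is $IJ$-null. Finally, $\varphi=\sum f_j\sigma_j\varphi$.

(5) We may assume $V,W\neq M$. Let $\varphi$ be $I$-null with $I=(f)$, and let $I'=(h)$ have zero set $W$. Take a smooth function $\kappa$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$, and put $\rho=\kappa(|h|^2/|f|^2)$. Then $\rho$ is smooth off $V\cap W$, vanishes near $V\setminus W$, and equals $1$ near $W\setminus V$. In particular, $\rho\varphi$ is smooth off $V\cap W$.

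On an $(I+I')$-chart, write $(f,h)=v\cdot(f',h')$ near a point $p$, with $(f',h')$ nowhere zero. Then $\rho=\kappa(|h'|^2/|f'|^2)$ is smooth. If $f'(p)=0$, it vanishes near $p$. Otherwise the chart is an $I$-chart near $p$, with the same divisor. Hence $\rho\varphi$ is $(I+I')$-null.

On an $II'(I+I')$-chart $g$, the form $(1-\rho)\varphi$ pulls back into $L_{g^{-1}V}$. It vanishes near the generic points of each branch of $g^{-1}W$ not contained in $g^{-1}V$. So its numerator is null along those branches too, and $(1-\rho)\varphi\in N_{V\cup W}$. ∎

**Lemma 5.** *Let $Y$ be a germ of a submanifold. If a smooth form $\alpha$ is a finite sum $\sum\psi_i$ with $\psi_i\in N_{V_i}$ and $V_i\supset Y$, then $\alpha$ is null along $Y$.*

*Proof.* Discard the terms with $V_i=M$. We may then assume $Y=\{w=0\}$ has codimension $e\geq1$. Let $\psi_i$ be $I_i$-null, and consider the blow-up chart
$$g(z,t,v)=(z,t,tv_2,\dots,tv_e).$$
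Near a generic point of $\{t=0\}$, each $I_i$ pulls back to a positive power of $(t)$. So there $t^kg^*\alpha$ is null along $\{t=0\}$ for some $k$. Multiplication by $t$ is injective on power series, so $\tau(g^*\alpha)=0$.

If $\tau\alpha=\sum\alpha_\beta(z)w^\beta$, then
$$\tau(g^*\alpha)=\sum\alpha_\beta(z)\,t^{|\beta|}v_2^{\beta_2}\cdots v_e^{\beta_e}.$$
Hence all $\alpha_\beta$ vanish. ∎

Let $\mathcal S_M$ be the sheaf of generically defined forms whose stalks are $\sum_VN_V$. It is a sheaf of differential graded algebras.

**Lemma 6.** *For holomorphic $g:M'\to M$, the maps of Lemma 4(2) define a homomorphism $g^*:g^{-1}\mathcal S_M\to\mathcal S_{M'}$ of differential graded algebras, compatible with composition.*

*Proof.* Suppose $\sum\varphi_i=0$ with $\varphi_i\in N_{V_i}$, and take $M'$ small and connected. Let $\alpha$ be the sum of those $\varphi_i$ for which $g(M')\not\subset V_i$. We must show that $g^*\alpha=0$.

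Near a generic point of $M'$, the map $g$ has constant rank and avoids these $V_i$. Its local image is then a submanifold $Y$ contained in all the remaining $V_i$, and $\alpha$ is smooth near $Y$. By Lemma 5, $\alpha$ is null along $Y$, so $g^*\alpha=0$.

Thus $g^*$ is well defined. The other assertions can be checked on the individual $N_V$, where they are immediate. ∎

## 4. Analysis along one stratum

In this section $V\subset W$ are germs at $x$, with $V\ne M$, and $\Sigma=W\setminus V$ is smooth and pure-dimensional. Put
$$N_{V,W}=\{\varphi\in N_V:\ \varphi\text{ is null along }\Sigma\}.$$
For an adapted resolution, let $L_{D,\Sigma}\subset L_D$ consist of the forms that are null along $\tilde\Sigma\setminus D$. Their numerators are then null along all of $\tilde\Sigma$. By Lemma 4(3), $N_{V,W}$ is the directed union of the $(\pi_*L_{D,\Sigma})_x$.

Take coordinates $y=(t,u,w)$ as in (R1). Let $e_K$ be $d\bar y_K$ multiplied by all those $\bar t_i$ for which $d\bar t_i$ does not occur in $d\bar y_K$. Malgrange's criterion gives, on stalks,
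$$L_D=\bigoplus_K\mathcal E^0[1/s]\,e_K,\qquad L_D/L_{D,\Sigma}=\bigoplus_{K\text{ without }d\bar w}\big(\mathcal E^0/(\bar w)\big)[1/s]\,e_K.\tag{2}$$
For the second formula, apply $\tau$ along $\tilde\Sigma$ and use that the $\bar t_i$ are generically nonzero there.

**Proposition 7.**

1. *$N_{V,W}\subset N_W$, and this inclusion is a quasi-isomorphism.*
2. *$N_V/N_{V,W}$ is $\mathcal O_x$-flat and vanishes in degrees above $\dim\Sigma$.*

*Proof.* (1) If $W=M$, both complexes vanish, so assume $W\neq M$. Blowing up $\tilde\Sigma$ turns an adapted resolution over $V$ into a resolution over $W$. Nullity is preserved by pullback, so Lemma 4(3) gives the inclusion.

Write $\mathcal E^\infty_B$ for the smooth forms vanishing to infinite order on a set $B$. We have
$$\pi_*\mathcal E^\infty_{D\cup\tilde\Sigma}=\mathcal E^\infty_W.\tag{3}$$
The inclusion $\supset$ is clear. For the converse, note that the inverse Jacobian matrix of $\pi$ is meromorphic with poles on $D$. So all derivatives of a form on the left, viewed on $U\setminus V$, are $O(|f|^k)$ for every $k$, where $f$ defines $V$. Its extension by zero is therefore smooth and vanishes to infinite order on $W$.

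We claim that the complex $L_{D,\Sigma}/\mathcal E^\infty_{D\cup\tilde\Sigma}$ is exact. At a point $p$, list the branches of $D$, together with $\tilde\Sigma$ if it contains $p$, as $Y_1,\dots,Y_m$. They are defined by disjoint blocks of coordinates. Let $C_j$ be the complex of smooth germs that vanish to infinite order on $Y_1,\dots,Y_j$ and are null along $Y_{j+1},\dots,Y_m$. The stalk in question is $(C_0/C_m)[1/s]$. Since $s$ is holomorphic and localization is exact, it suffices to show that each $C_{j-1}/C_j$ is exact.

Write $Y_j=\{v=0\}$ and let $v'$ denote the other coordinates. The full Taylor series of $\gamma\in C_{j-1}$ along $Y_j$ is
$$\hat\gamma=\sum v^\alpha\bar v^\beta\,d\bar v_K\wedge\gamma_{\alpha\beta K}(v').$$
By nullity, only terms of positive *weight* $|\beta|+|K|$ occur. Let $h$ act on each term as contraction with $\sum\bar v_l\,\partial/\partial\bar v_l$, divided by the weight. Cartan's formula gives $\bar\partial h+h\bar\partial=1$ on such series.

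For $i\neq j$, the condition along $Y_i$ says that certain normal derivatives of certain coefficients vanish on $Y_i$. It is therefore inherited by each $\gamma_{\alpha\beta K}$, and it is closed in the $C^\infty$ topology. Sum the series $h\hat\gamma$ by Borel's method, using cutoff functions of $v$ alone. This gives $\eta\in C_{j-1}$ with $\hat\eta=h\hat\gamma$. If $\bar\partial\gamma\in C_j$, then $\gamma-\bar\partial\eta$ has Taylor series $h\bar\partial\hat\gamma=0$, so it lies in $C_j$. This proves the claim.

Now apply $\pi_*$, use (3), and pass to the directed union. We find that $\mathcal E^\infty_{W,x}\to N_{V,W}$ is a quasi-isomorphism. The case $V=W$ shows the same for $\mathcal E^\infty_{W,x}\to N_W$. Assertion (1) follows.

(2) Put $Q=L_D/L_{D,\Sigma}$. The degree bound follows from formula (2). By Malgrange's theorem and base change, $\mathcal E^0_p/(\bar w)$ is flat over $\mathbb C\{t,u,w,\bar t,\bar u\}$, and hence over $\mathcal O_p$. So $Q_p$ is flat over $\mathcal O_p[1/s]$.

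Let $F_\bullet$ be a finite free resolution of a coherent sheaf near $x$. The positive-degree homology of $\pi^*F_\bullet$ is coherent and supported on $D$, so it is locally killed by a power of $s$. Hence $\pi^*F_\bullet\otimes Q$ is exact in positive degrees. The same is then true of its direct image $F_\bullet\otimes\pi_*Q$. Thus $(\pi_*Q)_x$ is flat. Finally, $N_V/N_{V,W}$ is the direct limit of these modules. ∎

The next result shows that formal ideal membership along $\Sigma$ implies actual membership, with control at $V$. The point is that pole orders in formal division grow only linearly, and linear growth is absorbed by one more modification.

**Proposition 8 (division).** *Let $I$ be a coherent ideal that is normally flat along $\Sigma$. Suppose that $\varphi\in N_V$ satisfies*
$$\varphi\in(I+I_\Sigma^k)\mathcal E+\mathfrak n_\Sigma\quad\text{at every point of }\Sigma,\text{ for all }k.\tag{4}$$
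*Then $\varphi\in IN_V+N_{V,W}$.*

*Proof.* Choose an adapted $\pi$ with $\pi^*\varphi\in L_D$, and put $\tilde I=I\mathcal O_{\tilde U}$. By a partition of unity near the compact set $\pi^{-1}(x)$, it suffices to treat $\theta\pi^*\varphi$, where $\theta$ is a smooth function supported near one point $p$. If $p\notin\tilde\Sigma$, this form belongs to $N_{V,W}$.

Otherwise take coordinates $(z,w)$ as in (R1), with $z=(t,u)$. Let $\Pi=\Pi_0\times\Pi_1$ be a closed polydisc containing $\operatorname{supp}\theta$ in its interior. By formula (2) we may treat one term $\theta s^{-b}a\,e_K$ at a time, with $a$ a smooth function. Terms containing some $d\bar w_j$ are already null, so assume $e_K$ contains none.

*Step 1: a uniform denominator.* Let $R=\mathcal O(\Pi_0)$ and
$$G=\bigoplus_k G_k=\operatorname{gr}_{(w)}\big(\mathcal O(\Pi)/\tilde I(\Pi)\big)=R[w]/(F_1^0,\dots,F_r^0).$$
Here $F_i^0$ is the initial form in $w$, of degree $d_i$, of some $F_i\in\tilde I(\Pi)$. The $R$-torsion of $G$ is an ideal in a Noetherian ring, so it is finitely generated. By normal flatness its generators are supported on $D$. Hence a single power $s^m$, with $m\geq 1$, kills all of it.

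Embed each $G_k/\text{torsion}$ in a free module $R^{n_k}$. Then the middle homology of
$$\bigoplus_iR[w]_{k-d_i}\xrightarrow{(F_i^0)}R[w]_k\longrightarrow R^{n_k}$$
is killed by $s^m$. By flatness, this remains true after tensoring with the sheaf of smooth functions on $\Pi_0^\circ$ and taking sections. We obtain the following statement.

(∗) *Let $H\in C^\infty(\Pi_0^\circ)[w]_k$ have zero image in $\mathcal E^0_{\tilde\Sigma}\otimes G_k$ off $D$. Then $s^mH=\sum F_i^0H_i$ for some $H_i\in C^\infty(\Pi_0^\circ)[w]_{k-d_i}$.*

Indeed, the image of $H$ in $C^\infty(\Pi_0^\circ)^{n_k}$ vanishes by continuity.

*Step 2: formal division.* Call a series in $C^\infty(\Pi_0^\circ)[[w]]$ *good* if, for every $k$, its image in
$$\mathcal E^0_{\tilde\Sigma}\otimes_{\mathcal O_{\tilde\Sigma}}\mathcal O/(\tilde I+(w)^k)$$
vanishes off $D$. By (4), the series $a_0=\tau a$ is good.

Suppose $a_k$ is good and has order at least $k$. By flatness, $\mathcal E^0_{\tilde\Sigma}\otimes G_k$ injects into $\mathcal E^0_{\tilde\Sigma}\otimes\mathcal O/(\tilde I+(w)^{k+1})$. So (∗) applies to the degree $k$ part of $a_k$. We get homogeneous $H_{i,k}$ of degree $k-d_i$ such that
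$$a_{k+1}=s^ma_k-\sum_iF_iH_{i,k}$$
is good and has order at least $k+1$. Consequently, as formal series off $D$,
$$\tau a=\sum_iF_i\sum_ks^{-m(k+1)}H_{i,k}(z,w)=\sum_iF_i\,s^{-m(d_i+1)}\sum_kH_{i,k}(z,w/s^m).$$

*Step 3: summation.* By Borel's theorem, choose smooth functions $B_i(z,v)$ that vanish for $|v|\ge1$ and have Taylor series $\sum_kH_{i,k}(z,v)$ along $v=0$. Put
$$b_i=s^{-m(d_i+1)}B_i(z,w/s^m).$$
Then $a-\sum F_ib_i$ is null along $\tilde\Sigma\setminus D$.

Principalize the ideal $I_D(I_D^m+I_{\tilde\Sigma})$ on $\tilde U$. Composing with $\pi$ gives another resolution over $V$, and on it $B_i(z,w/s^m)$ is smooth. Indeed, at any point there are two cases. Either $s^m$ generates $(s^m,w)$, and then $w/s^m$ is holomorphic. Or some $s^m/w_j$ is holomorphic and vanishes at the point, and then $B_i(z,w/s^m)$ vanishes nearby.

By Lemma 4(3), it follows that $\theta c\,s^{-b}b_ie_K\in N_V$ for every $c\in\mathcal O(\Pi)$. Writing the $F_i$ in terms of generators of $I$ gives $\theta s^{-b}\sum F_ib_ie_K\in IN_V$. The remainder lies in $N_V$ and is null along $\Sigma$. ∎

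## 5. Proof of Theorem 1

### 5.1. Definition and local description

First let $X$ be defined by an ideal $J$ in an open set $M\subset\mathbb C^N$. Call an analytic germ $V$ *admissible* if it has a representative for which $V\cap(Z\setminus T)$ is open in $Z\setminus T$. Finite unions and intersections of admissible germs are admissible.

Let $\mathcal P\subset\mathcal S_M$ be the sheaf of differential graded algebras with stalks
$$\mathcal P_x=\sum_{V\text{ admissible}}N_V,$$
and define
$$\boxed{\ \mathcal A_{X,T}=\mathcal P/J\mathcal P.\ }$$
By Lemma 4(4),
$$N_V\subset J\mathcal P_x\qquad\text{whenever }V\supset Z.\tag{5}$$

Let $V$ be admissible and let $C$ be an irreducible component of the germ $Z$. Then
$$C\subset V\quad\text{or}\quad C\cap V\subset T,\tag{6}$$
because a proper analytic subset of $C$ is nowhere dense in $C$.

Let $Z_1$ be the union of the components not contained in $V$. Lemma 4(5) gives $N_V\subset N_{V\cap Z_1}+N_{V\cup Z_1}$. By (5) and (6), it follows that
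$$\sum_{V\subset T}N_V\longrightarrow(\mathcal A_{X,T})_x\quad\text{is surjective.}\tag{7}$$
Each element on the left is smooth off $T$. On a suitable modification it is a smooth form, with values in a line bundle, divided by a holomorphic section. That is, it is almost semi-meromorphic.

At $x\in Z\setminus T$, an admissible germ is either empty or contains $Z$. Lemma 5 and Proposition 7(1) give
$$\mathcal E_x\cap\sum_{V\supset Z}N_V=\mathfrak n_{Z,x}.$$
With Lemma 4(4), this yields $\mathcal A_{X,T}=\mathcal E/(J\mathcal E+\mathfrak n_Z)$ off $T$. This proves (b).

### 5.2. Exactness and flatness

Fix $x\in Z$ and finitely many admissible germs $W_i$. There is a chain of admissible germs
$$\emptyset=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_r=M,$$
with $T$ and $Z$ among its members, whose strata $\Sigma_j=V_{j+1}\setminus V_j$ satisfy:

- each $\Sigma_j$ is smooth and pure-dimensional;
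- each $\Sigma_j$ is contained in, or disjoint from, each $W_i$;
- $I_Z$ is normally flat along each $\Sigma_j\subset Z$.

Between $T$ and $Z$, add the irreducible components of $Z$ one at a time. The conditions hold by (6) and because $T\supset\operatorname{Sing}Z$.

Between $\emptyset$ and $T$, and between $Z$ and $M$, work downwards. Let $A$ be the lower end and let $B\supsetneq A$ be the current germ. Choose a component $C\not\subset A$ of $B$. The next germ is the union of $A$, the other components of $B$, and a proper subgerm of $C$ outside which the three conditions hold (§2.3). This process terminates by Noetherianity.

Put $P_j=\sum_{i\ge j}N_{V_i}$. We claim that $N_W\subset P_0$ for every analytic germ $W$ that is a union of strata. Let $j$ be maximal with $V_j\subset W$. If $j=r$, then $N_W=0$. Otherwise $W\cap V_{j+1}=V_j$, so Lemma 4(5) gives
$$N_W\subset N_{V_j}+N_{W\cup V_{j+1}}.$$
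The claim follows by descending induction on $j$. Therefore $\mathcal P_x$ is the directed union of the complexes $P_0$ obtained from such chains.

By Lemma 5, applied at the points of $\Sigma_j$, and by Proposition 7(1),
$$N_{V_j}\cap P_{j+1}=N_{V_j,V_{j+1}}.$$
Hence
$$P_j/P_{j+1}\cong N_{V_j}/N_{V_j,V_{j+1}},\qquad P_j/N_{V_j}\cong P_{j+1}/N_{V_j,V_{j+1}}.\tag{8}$$

The first isomorphism and Proposition 7(2) show that $P_0$ is $\mathcal O_{M,x}$-flat. Together with (5), they also show that $P_0^q\subset J\mathcal P_x$ for $q>\dim_xZ$.

Next, $N_{V_j}\to P_j$ is a quasi-isomorphism for every $j$. This is trivial for $j=r$. If it holds for $j+1$, then $P_{j+1}/N_{V_j,V_{j+1}}$ is exact by Proposition 7(1). The second isomorphism in (8) then gives the assertion for $j$.

Taking $j=0$ and passing to the union, we see that $\mathcal E_x\to\mathcal P_x$ is a quasi-isomorphism. By the classical Dolbeault lemma,
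$$0\to\mathcal O_{M,x}\to\mathcal P_x^0\to\dots\to\mathcal P_x^N\to0$$
is a bounded exact complex of flat modules. Such a complex stays exact after tensoring with any module. Flatness of $\mathcal A_{X,T}$ over $\mathcal O_X$ follows by base change. This proves (a), apart from fineness.

### 5.3. Functoriality and independence of the embedding

Let $f:(X',T')\to(X,T)$ be as in (c), with $X'\subset M'$ defined by $J'$. Locally, lift $f$ to a holomorphic map $g:M'\to M$. Since $g$ maps $Z'\setminus T'$ into $Z\setminus T$, preimages of admissible germs are admissible. Also $g^*J\subset J'$. So Lemma 6 gives a homomorphism $f^{-1}\mathcal A_{X,T}\to\mathcal A_{X',T'}$.

We show that two lifts $g_1,g_2$ give the same homomorphism. Let $\varphi\in N_V$, with $V\ne M$ admissible. Let $p_1,p_2:M\times M\to M$ be the projections, and let $\delta$ be the diagonal embedding, with image $\Delta$. By Lemma 4(5),
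$$p_i^*\varphi=\alpha_i+\beta_i,\qquad\alpha_i\in N_{\delta(V)},\quad\beta_i\in N_{\Delta\cup p_i^{-1}V}.$$
Since $\delta^*\beta_i=0$, Lemma 6 gives $\delta^*(\alpha_1-\alpha_2)=0$. By Taylor's formula, $\alpha_1-\alpha_2\in I_\Delta\mathcal E+\mathfrak n_\Delta$ along $\Delta\setminus\delta(V)$. Proposition 8 with $I=I_\Delta$, together with Proposition 7(1), now gives
$$p_1^*\varphi-p_2^*\varphi\in I_\Delta N_{\delta(V)}+\sum_{W\supset\Delta}N_W.$$

Pull this back by $g=(g_1,g_2)$. We have $g^*I_\Delta\subset J'$. The germ $g^{-1}\delta(V)$ is admissible, because it meets $Z'$ in the same set as $g_1^{-1}V$ does. Each $g^{-1}W$ contains $Z'$, so (5) applies to it. Hence $g_1^*\varphi-g_2^*\varphi\in J'\mathcal P'$.

Thus $f^*$ is well defined and compatible with composition. Applying this to the identity of $X$ in different embeddings gives canonical isomorphisms that satisfy the cocycle condition. So the local sheaves glue on every pair $(X,T)$, and (c) holds.

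For fineness, use ambient cutoff functions to choose sections $\theta_1,\theta_2,\dots$ of $\mathcal A^0_{X,T}$. Take their supports locally finite and subordinate to a given cover, and arrange that near each point some $\theta_i$ equals $1$. Then the sections $\theta_i\prod_{j<i}(1-\theta_j)$ form a partition of unity. This completes (a).

### 5.4. Proof of (d)

*Reduction to $\mathcal F=\mathcal O_Z$.* Locally, filter $\mathcal F$ by the subsheaves $\mathcal F_i$ annihilated by $I_Z^i$. This filtration is finite. The $\mathcal O_Z$-module $\mathcal F_{i+1}/\mathcal F_i$ embeds in $\mathcal Hom(I_Z^i,\mathcal F)$, and hence in a finite sum of copies of $\mathcal F$. So it is torsion-free, and it embeds locally in a free $\mathcal O_Z$-module.

Tensoring with $\mathcal P$ is exact, and the property in (d) passes to subsheaves and extensions. It therefore suffices to prove the following, where $I=I_Z$:

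*If $\varphi\in\mathcal P_x$ lies in $I\mathcal P$ on a dense open subset of $Z$, then $\varphi\in I\mathcal P_x$.*

Choose a chain as in §5.2 with $\varphi\in P_0$. We show that if $\varphi\in P_j$ and $V_{j+1}\subset Z$, then $\varphi\in I\mathcal P_x+P_{j+1}$. Subtracting an element of $I\mathcal P_x$ preserves the hypothesis on $\varphi$. So we can iterate until $V_j=Z$, where Lemma 4(4) finishes the proof.

Write $\varphi=\alpha+\psi$ with $\alpha\in N_{V_j}$ and $\psi\in P_{j+1}$. By Propositions 8 and 7(1), it suffices to verify (4) for $\alpha$ along $\Sigma=\Sigma_j$.

Near a point of $\Sigma$, take coordinates with $\Sigma=\{w=0\}$. There $\alpha$ is smooth, and we write it as $\sum\alpha_K\,d\bar z_K$ plus terms containing some $d\bar w_l$. Let $\nu:Z'\to Z$ be a local resolution of singularities such that $\nu^{-1}\Sigma$ is a finite union of submanifolds $Y_i$.

The form $\nu^*\varphi\in\mathcal S_{Z'}$ vanishes on a dense open set, so it is zero. Thus $\nu^*\alpha=-\nu^*\psi$. By Lemma 5, $\nu^*\alpha$ is null along every $Y_i$.

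Let $y\in\Sigma$ be a regular value of all the maps $Y_i\to\Sigma$. Such points are dense by Sard's theorem. Each $p\in\nu^{-1}(y)$ lies on some $Y_i$, and the functions $z\circ\nu$ can be included among coordinates along $Y_i$ at $p$. Hence each $\alpha_K\circ\nu$ is null along $Y_i$ near $p$. In particular, the purely holomorphic part of its Taylor series at $p$ vanishes.

So the purely holomorphic part of the Taylor series of $\alpha_K$ at $y$ belongs to
$$\ker\Big(\hat{\mathcal O}_{M,y}\to\prod_{p\in\nu^{-1}(y)}\hat{\mathcal O}_{Z',p}\Big)=I\hat{\mathcal O}_{M,y}.\tag{9}$$
The equality in (9) follows from the injectivity of $\mathcal O_Z\to\nu_*\mathcal O_{Z'}$, the exactness of completion, and Grauert's comparison theorem [BS, Ch. III]:
$$(\nu_*\mathcal O_{Z'})^\wedge_y\cong\varprojlim_kH^0\big(\nu^{-1}(y),\mathcal O_{Z'}/\mathfrak m_y^k\mathcal O_{Z'}\big).$$

By normal flatness, $\mathcal O/(I+(w)^k)$ is a locally free $\mathcal O_\Sigma$-module via the projection $(z,w)\mapsto z$. The series $\tau\alpha_K$ defines a smooth section of the corresponding vector bundle. By (9), this section vanishes at a dense set of points, so it vanishes identically. Taylor's formula now gives $\alpha_K\in(I+(w)^k+(\bar w))\mathcal E^0$, which is (4). Theorem 1 is proved. ∎

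## 6. Realization by currents

Let $X\subset M$ have pure dimension and let $T=\operatorname{Sing}Z$.

Following [AL], let $\mathcal W^Z_M$ be the sheaf of pseudomeromorphic $(N,*)$-currents supported on $Z$ that have the standard extension property. Such a current is determined by its restriction to the complement of any nowhere dense analytic subset of $Z$. Let $\mathcal{CH}^Z_M$ be the subsheaf of $\bar\partial$-closed currents of bidegree $(N,\operatorname{codim}Z)$. For a coherent $\mathcal O_X$-module $\mathcal F$, put
$$\mathcal W(\mathcal F)=\mathcal Hom\big(\mathcal Hom(\mathcal F,\mathcal{CH}^Z_M),\mathcal W^Z_M\big).$$

The definitions in [AL, §§4, 7, 8] are as follows.

- $\mathcal W_X^{0,\bullet}=\mathcal W(\mathcal O_X)$, and $\mathcal E_X^{0,\bullet}$ is the image of $\mathcal E$ in it.
- The equation $\bar\partial v=\varphi$ means that $\bar\partial(v\wedge\mu)=\varphi\wedge\mu$ for all $\mu\in\mathcal Hom(\mathcal O_X,\mathcal{CH}^Z_M)$.
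- Such a $v$ belongs to $\operatorname{Dom}\bar\partial_X$ if also $\bar\partial(v\wedge\omega)\in\mathcal W_M^Z$ for every structure form $\omega$, viewed as an ambient current.

The components of $\omega$ and of $\bar\partial\omega$ lie in $\mathcal W^Z_M$ [AL, §6].

We use the following facts about pseudomeromorphic currents; see [AL, §2] and [AW]. Here $\chi_\epsilon=\chi(|f|^2/\epsilon)$, where the holomorphic tuple $f$ defines a set $V$, and the smooth function $\chi$ is $0$ near $0$ and $1$ near $\infty$.

1. Pseudomeromorphic currents are stable under $\bar\partial$ and under the restrictions $\mathbf 1_V\mu=\mu-\lim\chi_\epsilon\mu$.
2. If $\varphi$ is almost semi-meromorphic and smooth off $V$, then $\lim\chi_\epsilon\varphi\wedge\mu$ exists and is pseudomeromorphic. If $V\cap Z$ is nowhere dense in $Z$, this product preserves $\mathcal W^Z_M$.
3. If a holomorphic function $h$ vanishes on $\operatorname{supp}\mu$, then $\bar h\mu=0$ and $d\bar h\wedge\mu=0$.
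4. Given a modification $\pi$, every pseudomeromorphic $\mu$ equals $\pi_*\tilde\mu$ for some pseudomeromorphic $\tilde\mu$ [An, Proposition 1.2].

**Lemma 9.** *Let $V\subset T$ and $\varphi\in N_V^q$. If $\mu$ and $\bar\partial\mu$ lie in $\mathcal W_M^Z$, then*
$$\bar\partial(\varphi\wedge\mu)=\bar\partial\varphi\wedge\mu+(-1)^q\varphi\wedge\bar\partial\mu.$$

*Proof.* By the Leibniz rule for $\chi_\epsilon\varphi\wedge\mu$, it suffices to show that $\bar\partial\chi_\epsilon\wedge\varphi\wedge\mu\to0$.

Choose a resolution $\pi$ over $V$ with $\pi^*\varphi\in L_D$, and write $\mu=\pi_*\tilde\mu$. Locally $\pi^*\varphi=s^{-k}\gamma$, with $\gamma$ null along each branch of $D$. Put $\lambda=\lim(\pi^*\chi_\epsilon)s^{-k}\tilde\mu$. Then
$$\bar\partial\pi^*\chi_\epsilon\wedge\pi^*\varphi\wedge\tilde\mu=\pm\gamma\wedge\bar\partial\pi^*\chi_\epsilon\wedge\lambda\longrightarrow\pm\gamma\wedge\mathbf 1_D\bar\partial\lambda.$$
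By successive restrictions, $\mathbf 1_D\bar\partial\lambda$ is a sum of pseudomeromorphic currents, each supported on one branch $\{t_i=0\}$. Since $\gamma\in(\bar t_i,d\bar t_i)$ for every $i$, the limit is zero by fact 3. Applying $\pi_*$ finishes the proof. ∎

**Proof of Theorem 2.** Let $\mathcal F$ be any torsion-free coherent sheaf. Using the representatives given by (7), define
$$\Phi:\mathcal F\otimes\mathcal A_X\to\mathcal W(\mathcal F),\qquad\Phi(m\otimes\varphi)(\mu)=\varphi\wedge\mu(m).$$
Off $T$ this is the ordinary product of a smooth form and a current. There it depends only on the class of $\varphi$, by Theorem 1(b) and fact 3. By the standard extension property, $\Phi$ is well defined everywhere. For the same reason it is $\mathcal E$-linear and, for $\mathcal F=\mathcal O_X$, compatible with changes of embedding. By Lemma 9 it commutes with $\bar\partial$.

We show that $\Phi$ is injective. By Theorem 1(d), it suffices to do so on a dense open set. We may therefore assume that $Z=\{w=0\}$ and that $\mathcal F$ is free over $\mathcal O_Z$ via $(z,w)\mapsto z$. Then $\mathcal F\otimes\mathcal A_X=\mathcal F\otimes_{\mathcal O_Z}\mathcal E_Z$.

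For an $\mathcal O_Z$-linear map $\ell:\mathcal F\to\mathcal O_Z$, the finite sum
$$\mu_\ell(m)=\sum_\alpha\ell(w^\alpha m)\,dz\wedge\bigwedge_j\bar\partial\frac{dw_j}{w_j^{\alpha_j+1}}$$
defines an $\mathcal O_M$-linear map $\mathcal F\to\mathcal{CH}_M^Z$. The coefficients in such expansions are unique [AL, Proposition 2.5]. For $\xi\in\mathcal F\otimes_{\mathcal O_Z}\mathcal E_Z$, the coefficient of $\Phi(\xi)(\mu_\ell)$ with $\alpha=0$ is $(\ell\otimes1)\xi$. So if $\Phi(\xi)=0$, then $(\ell\otimes 1)\xi=0$ for all $\ell$, and hence $\xi=0$.

Now take $\mathcal F=\mathcal O_X$. We obtain $\mathcal A_X\subset\mathcal W_X^{0,\bullet}$, and the image of $\mathcal E$ in $\mathcal A_X$ is exactly $\mathcal E_X^{0,\bullet}$. By Theorem 1(b), this image is all of $\mathcal A_X$ on $\operatorname{Reg}Z$.

Finally, for a structure form $\omega$, our product $\varphi\wedge\omega$ agrees with that of [AL] off a nowhere dense analytic set. So the two agree everywhere. Lemma 9 with $\mu=\omega$ then gives $\mathcal A_X\subset\operatorname{Dom}\bar\partial_X$. ∎

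**Proof of Corollary 3.** By Theorems 1 and 2 and Cartan's Theorem B, we have $\varphi=\bar\partial u$ with $u\in\mathcal A_X^{q-1}(X)$. This $u$ has the stated regularity by Theorem 1(b).

Let $f:Y\to X$ be holomorphic, with $Y$ a manifold. By Theorem 1(c), the smooth form $f^*\varphi$ equals $\bar\partial f^*u$ in $\mathcal A_{Y,Y}$. The inclusion $\mathcal E_Y^{0,\bullet}\subset\mathcal A_{Y,Y}$ is a morphism of fine resolutions of $\mathcal O_Y$. So it induces an isomorphism on the cohomology of global sections, and $f^*\varphi$ has a smooth primitive. ∎
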